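# Splitting weak symplectic fillings along planar Murasugi sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let two open books be summed along a disk with $n$ holes, the holes being binding components of both. We prove that the sum is weakly symplectically fillable if and only if, for some framed pure braid $\psi$, the summands twisted by $\psi$ and $\psi^{-1}$ are both weakly fillable. Every filling of the sum splits accordingly. The case $n=0$ is Eliashberg's theorem on connected sums. The pages may have any genus, and no bypasses are required.

As an application, the number of boundary twists needed to make an open book fillable is additive. It follows that the non-fillability of Avdek's tight manifolds with vanishing contact homology passes to many of their sums.

## 1. Introduction

We study which closed contact $3$-manifolds bound symplectic $4$-manifolds. A *weak filling* of $(Y,\xi)$ is a compact symplectic manifold $(W,\omega)$ with oriented boundary $Y$ and $\omega|_\xi>0$.

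For a compact oriented surface $\Sigma$, let $\mathrm{Mod}(\Sigma)$ be its mapping class group relative to the boundary. Products are read from left to right, and $\tau_c$ is the right-handed Dehn twist along $c$. Each $\phi\in\mathrm{Mod}(\Sigma)$ determines a contact manifold $OB(\Sigma,\phi)$.

Avdek [Av23] proved that contact $\frac1k$ surgery on the $\mathrm{tb}=1$ right-handed trefoil has vanishing contact homology for $k>0$. Avdek, Li and Zhou [ALZ26] extended this to all Legendrian knots with $\mathrm{tb}\neq-1$. The trefoil surgeries have non-zero Heegaard Floer contact class [LS04], and they have no weak fillings [CET21]. So that class does not decide fillability.

One would like to decide fillability by cutting a contact manifold into simpler pieces. Weinstein cobordisms assemble fillings from pieces in many ways, but few theorems take an arbitrary filling apart. We prove one here.

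### 1.1. The splitting theorem

Let $P$ be a disk with $n\ge0$ holes, with outer boundary $r$ and inner boundary components $z_1,\dots,z_n$. The group $\mathrm{Mod}(P)$ is the framed pure braid group on $n$ strands.

Attach two disjoint families of orientable $1$-handles to $P$ along $r$. Let $\Sigma_j$ be the union of $P$ with the $j$-th family, and put $\Sigma=\Sigma_1\cup\Sigma_2$. Given $\phi_j\in\mathrm{Mod}(\Sigma_j)$, extended by the identity, we call $(\Sigma,\phi_1\phi_2)$ the *sum along $P$* of $(\Sigma_1,\phi_1)$ and $(\Sigma_2,\phi_2)$. For $n=0$ this is the Murasugi sum.

The sum does not change when $(\phi_1,\phi_2)$ is replaced by $(\phi_1\psi,\psi^{-1}\phi_2)$ with $\psi\in\mathrm{Mod}(P)$. Our theorem says that this freedom accounts for all of its fillings.

**Theorem 1.1.** *The following are equivalent.*

1. *$OB(\Sigma,\phi_1\phi_2)$ is weakly fillable.*
2. *For some $\psi\in\mathrm{Mod}(P)$, both $OB(\Sigma_1,\phi_1\psi)$ and $OB(\Sigma_2,\psi^{-1}\phi_2)$ are weakly fillable.*

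*More precisely, let $W$ be a weak filling of $OB(\Sigma,\phi_1\phi_2)$. Then there are $\psi\in\mathrm{Mod}(P)$ and a weak filling $W''$, not necessarily connected, of*
$$OB(\Sigma_1,\phi_1\psi)\sqcup OB(\Sigma_2,\psi^{-1}\phi_2)$$
*such that $W$ is diffeomorphic to $W''$ with neighborhoods in $\partial W''$ of the two copies of $P$ identified.*

The proof caps off the $z_i$ by symplectic $2$-handles, which turns the sum into a connected sum. We fill the summing sphere by holomorphic disks. By positivity of intersections, the cocores of the handles cross the resulting ball in a braid, and this braid is $\psi$.

### 1.2. Applications

Suppose a surface $S$ has at least two boundary components, one of which is labeled $z$. Define the *fillability threshold*
$$m(\phi)=\min\{k\in\mathbb Z:\ OB(S,\phi\tau_z^k)\text{ is weakly fillable}\}\in\mathbb Z\cup\{+\infty\}.$$
Any two such open books can be summed along a collar of $z$, which is the case $n=1$.

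**Corollary 1.2.** *For a sum along a collar of $z$, we have $m(\phi_1\phi_2)=m(\phi_1)+m(\phi_2)$.*

**Corollary 1.3.** *Let $(\Sigma_1,\phi_1)$ support a contact manifold that has non-zero Heegaard Floer contact class and no weak filling, such as one of the trefoil surgeries above. Let $(\Sigma_2,\phi_2)$ be strongly fillable, with fractional Dehn twist coefficient less than $1$ at $z$. Then their sum along a collar of $z$ has non-zero contact class and no weak filling. The sum of $N$ copies of $(\Sigma_1,\phi_1)$ has non-zero contact class and threshold at least $N$.*

The next consequence holds for every $n$.

**Corollary 1.4.** *Suppose that $\Sigma_2$ is planar. Then $OB(\Sigma,\phi_1\phi_2)$ is weakly fillable if and only if*
$$\phi_1\phi_2=\chi\,\tau_{c_1}\cdots\tau_{c_k}$$
*for some $\chi\in\mathrm{Mod}(\Sigma_1)$ with $OB(\Sigma_1,\chi)$ weakly fillable and some homologically non-trivial curves $c_i\subset\Sigma_2$.*

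*If $\Sigma_1$ is also planar and $\phi_1\phi_2$ is a product of right-handed twists in $\Sigma$, then it is a product of right-handed twists in $\Sigma_1$ followed by right-handed twists in $\Sigma_2$.*

### 1.3. Earlier work and limitations

The case $n=0$ is due to Eliashberg [El90], whose filling by disks is our main analytic tool. The implication $(2)\Rightarrow(1)$ follows from the cobordisms of [BEV12, Ba12]; see also the Liouville connected sums of [Av21]. The new content is the converse for $n\geq1$.

The closest results are those of Christian and Menke [CM18, CM19]. They split fillings along convex surfaces that carry a prescribed family of bypasses on each side, and in higher genus they treat strong and exact fillings. We assume no bypasses and treat weak fillings. Our pieces are only known to be weak fillings, even when $W$ is exact.

Two ideas are borrowed. Orevkov [Or20] combined filling by disks with an auxiliary complex curve to study connected sums of quasipositive links. Capping off binding components goes back to [El04]; see [We13].

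This paper falls short of the larger problem raised by [Av23, ALZ26], which is to say exactly what contact homology detects. We prove no new vanishing or non-vanishing theorem for contact homology. In particular, we leave the algebraic counterpart of Theorem 1.1 open.

**Question 1.5.** If $OB(\Sigma,\phi_1\phi_2)$ has non-zero contact homology, is there a $\psi$ for which both twisted summands have non-zero contact homology?

### 1.4. Outline of this paper

Section 2 collects known results. Section 3 caps off the holes and fixes a model near the boundary, and Section 4 constructs the braid. Section 5 explains how to cut a weak filling along a Levi-flat hypersurface. Theorem 1.1 is proved in Section 6, and the corollaries in Section 7.

## 2. Prerequisites

### 2.1. Weak fillings

We use the following facts.

**(F1)** Let $(W,\omega)$ weakly fill $(Y,\ker\alpha)$, and put $\omega_Y=\omega|_{TY}$. A neighborhood of $\partial W$ is symplectomorphic to $((-\epsilon,0]\times Y,\ \omega_Y+d(t\alpha))$. The same formula is symplectic on $[0,\infty)\times Y$, and attaching $[0,T]\times Y$ gives another weak filling [MNW13, §2].

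**(F2)** Every boundary component of a weak filling is weakly fillable, because the other components can be capped [El04, Et04]. Weakly fillable manifolds are tight [El90].

**(F3)** Weinstein handle attachment preserves weak fillability [EH02]. Adding a $1$-handle to the page, with the monodromy extended by the identity, is such an attachment. There is also a Stein cobordism from $OB(\Sigma,\chi_1)\sqcup OB(\Sigma,\chi_2)$ to $OB(\Sigma,\chi_1\chi_2)$ [BEV12, Ba12].

### 2.2. Recognizing a supported contact structure

Call a compact surface $R$ in a contact manifold a *ribbon* if some contact form restricts to a Liouville form on $R$ whose Liouville field points outward along $\partial R$.

**Lemma 2.1.** *Let $(Y,\xi)$ be closed and tight. Suppose that a page of an open book decomposition of $Y$ is isotopic, as an oriented surface, to a ribbon. Then $\xi$ is isotopic to the contact structure supported by that open book.*

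*Proof.* The Reeb flow thickens the ribbon $R$ to a handlebody whose rounded boundary is convex with dividing set $\partial R$. This boundary is the Heegaard surface of the open book, and $\xi$ is tight on both sides of it. By Torisu's theorem [To00], these properties characterize the supported contact structure. ∎

### 2.3. Almost complex structures

For a function $\rho$ on an almost complex manifold, write
$$\partial\rho(v)=d\rho(v)-i\,d\rho(Jv),\qquad \mathcal L_\rho(v)=-d(d\rho\circ J)(v,Jv).$$
The complex tangencies of a level set form $\ker\partial\rho$. A boundary $\{\rho=0\}$, with $\rho<0$ inside, is *$J$-convex* if $\mathcal L_\rho$ is positive on its complex tangencies. The boundary of a weak filling is $J$-convex for every tame $J$ that preserves $\xi$.

The tame complex structures preserving a given symplectic plane form a non-empty contractible set. We need the same statement for two planes.

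**Lemma 2.2.** *Let $A,B\subset(\mathbb R^4,\omega)$ be symplectic planes that meet transversely and positively. The tame complex structures preserving both form a non-empty contractible set.*

*Proof.* Write $\omega=\omega_A+\omega_B+b$ with $b\in A^*\otimes B^*$. Positivity of the intersection says that $\det b<1$, where the determinant is taken with respect to $\omega_A$ and $\omega_B$.

A pair $(J_A,J_B)$ of positive complex structures is a point in a product of two hyperbolic planes. It is tame exactly when the $(1,1)$-part of $b$ has operator norm less than $1$. In terms of the Hilbert–Schmidt norm, this reads $\|b\|^2<4-2\det b$.

The function $\|b\|^2$ is geodesically convex, with infimum $2|\det b|$. So the tame pairs form a non-empty convex set. ∎

### 2.4. Filling by disks

The *standard model* is the domain $\{\operatorname{Re}w+|z|^2/4\le T\}\subset\mathbb C^2$, together with the surface cut out of its boundary by $\operatorname{Im}w=\mathrm{const}$. The disks $\{w=\mathrm{const}\}$ have boundary on this surface.

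**Theorem 2.3** ([El90]; see also [Ye98, GZ10]). *Let $J$ be a tame almost complex structure on a compact symplectic $4$-manifold $X$ with $J$-convex boundary. Let $S\subset\partial X$ be a sphere whose characteristic foliation has exactly two singular points and no closed leaves. Assume that $(X,S,J)$ is standard near both singular points.*

*Then the model disks extend to a one-parameter family of $J$-holomorphic disks of Maslov index $2$ with boundary on $S$. Away from the singular points, a Gromov limit of these disks is a single disk with embedded boundary, possibly with sphere bubbles.*

*If no bubbles occur, the disks are embedded and pairwise disjoint. Together with the two singular points they fill a smoothly embedded ball $H$, transverse to $\partial X$, with $\partial H=S$. Their boundaries foliate $S$ minus the singular points.*

## 3. Capping the holes

From now until the end of Section 6, $(W,\omega)$ is a weak filling of $Y=OB(\Sigma,\phi_1\phi_2)$.

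### 3.1. A model for the capped open book

Let $\hat P$, $\hat\Sigma_j$ and $\hat\Sigma$ be obtained by gluing disks with centers $p_1,\dots,p_n$ to $z_1,\dots,z_n$. Extend $\phi_1$ and $\phi_2$ by the identity over these disks.

Let $\hat Y$ be the resulting open book with page $\hat\Sigma$, and let $\theta\in\mathbb R/\mathbb Z$ be its fibration coordinate. We apply $\phi_1$ during a short interval around $\theta=\frac18$, and $\phi_2$ during a short interval around $\theta=\frac58$.

The circles $\{p_i\}\times S^1$ form a link $L\subset\hat Y$. It has a *constant framing*, given by fixed tangent vectors at the $p_i$. Surgery on $L$ with this framing recovers $Y$.

Choose a disk $D\subset\operatorname{int}\hat P$ that contains all the $p_i$ in its interior. Regard $\hat\Sigma$ as a Weinstein surface built from the $0$-handle $D$ and the two families of $1$-handles. This gives a Liouville form $\sigma$ on $\hat\Sigma$ with two properties.

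- $D$ is a round disk centered at $0\in\mathbb C$, with coordinate $z=x+iy$, and $\sigma=\frac12(x\,dy-y\,dx)$ on it.
- There are Liouville subdomains $R_j\subset\operatorname{int}\hat\Sigma_j$ that contain $D$ and are isotopic to $\hat\Sigma_j$.

The Thurston–Winkelnkemper construction [Et06] now gives contact forms on $\hat Y$ for all large $K$. On the mapping torus they are
$$\alpha=\sigma_\theta+K\,d\theta,$$
where $\sigma_\theta=\sigma$ near $L$ and outside the two short intervals. In particular, $L$ is a union of Reeb orbits.

Near the binding, use polar coordinates $(\rho,\theta)$ and a coordinate $u$ along the binding. There $\alpha=\hat f(\rho)\,du+\hat g(\rho)\,d\theta$, with $\hat f>0$ and $\hat g>0$ for $\rho>0$.

### 3.2. The capping cobordism

**Proposition 3.1.** *For large $K$ there is a weak filling $X$ of $(\hat Y,\ker\alpha)$ containing disjoint symplectic disks $C_1,\dots,C_n$, transverse to the boundary, such that:*

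1. *$C=\bigcup C_i$ has oriented boundary $L$;*
2. *the normal bundle of $C$ induces the constant framing on $L$;*
3. *the complement of a tubular neighborhood of $C$ is diffeomorphic to $W$.*

*Proof.* Choose a contact form $\beta$ on $Y$ adapted to the open book. On a neighborhood $N=\{\rho\le\rho_0\}$ of each binding component, arrange that
$$\beta=f(\rho)\,du+g(\rho)\,d\theta.$$
Here $(f,g)=(1-\rho^2,\rho^2)$ near $\rho=0$, and $f>0$, $f'<0$, $g'\ge0$ for $\rho>0$.

Attach the collar of (F1) using $\beta$. Choose a $1$-form $\mu$ such that $\eta=\omega_Y-d\mu$ vanishes on all the neighborhoods $N$. Replace the form on the collar by
$$\omega_Y-d(\kappa(t)\mu)+d(t\beta),$$
where $\kappa$ increases slowly from $0$ to $1$ at large values of $t$. This form is symplectic. So for $t\ge t_0$ we may assume that $\omega=\eta+d(t\beta)$. After increasing $t_0$, the form $\eta+t\,d\beta$ is positive on the interior of every page for $t\geq t_0$.

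Over the neighborhood $N$ of $z_i$, put $I=tf$ and $I'=tg$. Then
$$\omega=dI\wedge du+dI'\wedge d\theta.$$
Fix $c>t_0$. Choose a non-increasing function $h(\rho)$ that is a constant greater than $c$ near $0$ and equals $t_0$ near $\rho_0$.

Over these $n$ neighborhoods, keep the region $\{t\le h(\rho),\ I\le c\}$ and collapse the $u$-circles along $\{I=c\}$. This is a symplectic cut. Elsewhere keep $\{t\le t_0\}$. Call the result $X$.

The collapsed locus over $z_i$ is a symplectic disk $C_i$ with area form $dI'\wedge d\theta$. Its normal bundle is trivialized by the polar coordinates $(c-I,u)$, and removing it recovers $W$.

On the new boundary the sets $\{\theta=\mathrm{const}\}$ are the capped pages. The function $I=hf$ is strictly decreasing in $\rho$, so $\omega$ is positive on these pages, as it was on the old ones. This identifies $\partial X$ with $\hat Y$ and proves (1)–(3).

It remains to check that $\alpha\wedge\omega>0$. On the mapping torus this holds for large $K$, because $d\theta\wedge\omega>0$. Near a remaining binding component,
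$$\alpha\wedge\omega=t_0(\hat f g'-\hat g f')\,du\wedge d\rho\wedge d\theta,$$
which is a positive volume form. ∎

### 3.3. The almost complex structure

Attach a collar $[0,T]\times\hat Y$ to $X$ using $\alpha$, and extend $C$ by $[0,T]\times L$. The extension has a corner at $t=0$. Positivity of $\omega$ on $\partial C$ and an outward vector is a convex condition on that vector, so the corner can be smoothed through symplectic surfaces. We keep the names $X$ and $C$.

On the collar let $J$ be $t$-invariant, send $\partial_t$ to the Reeb field, and restrict to a $d\alpha$-compatible structure on $\ker\alpha$. Over $D$, near the levels $\theta=0,\frac14,\frac12,\frac34$, take this structure to be the lift of multiplication by $i$.

The term $t\,d\alpha$ dominates $\omega_{\hat Y}$ on $\ker\alpha$ for large $t$. Hence $J$ is tame for $t\ge T_1$, for some $T_1$. Take $T$ much larger than $T_1$.

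Near the four levels, direct calculation shows that
$$z\quad\text{and}\quad w=t-\tfrac14|z|^2+iK\theta \tag{3.1}$$
are holomorphic coordinates. In them $X$ is the standard model and $C_i=\{z=p_i\}$.

Extend $J$ from $[T_1,T]\times\hat Y$ to a tame structure on $X$ for which $C$ is holomorphic. Choose it generic in the complement of this collar and of $C$.

## 4. The holomorphic wall

### 4.1. The summing sphere

The open book $\hat Y$ is an ordinary Murasugi sum, and we recall its summing sphere [Et06, §2]. Divide $\partial\hat P$ into alternating arcs, with unions $A_1$ and $A_2$, so that $A_j$ contains the feet of the $j$-th family of handles. Then
$$\hat P\times\{0,\tfrac12\}\ \cup\ A_2\times[0,\tfrac12]\ \cup\ A_1\times[\tfrac12,1],$$
closed up by meridian disks of the binding and smoothed, is a sphere $S$.

The sphere cuts $\hat Y$ into two pieces $E_1$ and $E_2$. Their interiors contain $R_1\times\{\frac14\}$ and $R_2\times\{\frac34\}$, respectively.

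The piece $E_1$ is the complement in $OB(\hat\Sigma_1,\phi_1)$ of a ball that thickens $\hat P\times[\frac12,1]$. Likewise, $E_2$ is the complement in $OB(\hat\Sigma_2,\phi_2)$ of a ball that thickens $\hat P\times[0,\frac12]$. The marked points run through both balls as vertical strands.

The sphere contains the disks $D_-=D\times\{0\}$ and $D_+=D\times\{\frac12\}$. Their characteristic foliations are radial, with elliptic points of opposite signs. All points of $S\cap L$ lie in their interiors.

**Lemma 4.1.** *After a $C^0$-small isotopy supported away from $D_\pm$, the characteristic foliation of $S$ has no closed leaves and no singular points other than the centers of $D_\pm$.*

*Proof.* Make the foliation generic outside $D_\pm$. By (F2), $\hat Y$ is tight. So there are no closed leaves, and the positive singular points and the separatrices joining them form a tree [El92, Ge08].

Root this tree at the center of $D_+$. Cancel every other positive elliptic point against the adjacent hyperbolic point on the side of the root. The elimination lemma does this by a $C^0$-small isotopy near the separatrix joining the pair.

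That separatrix misses $D_+$, since every leaf meeting $D_+$ begins at its center. It misses $D_-$, since every leaf meeting $D_-$ ends at its center. Treat the negative singular points in the same way. ∎

The isotopy is small, so it creates no intersections with $L$, $R_1\times\{\frac14\}$ or $R_2\times\{\frac34\}$.

### 4.2. The braid

**Proposition 4.2.** *The sphere $S$ bounds a ball $H\subset X$ as in Theorem 2.3. The ball is transverse to $C$, and each $C_i\cap H$ is a single arc. These arcs form a pure braid from $D_+$ to $D_-$.*

*Proof.* By (3.1) and Lemma 4.1, Theorem 2.3 applies. We first exclude sphere bubbles.

The function $t$ is subharmonic on holomorphic curves in $[T_1,T]\times\hat Y$, so a holomorphic sphere cannot enter the interior of this collar. Nor can it lie in $C$. Every simple sphere therefore passes through the region where $J$ is generic, and so has $c_1\ge1$.

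If a limit had sphere bubbles, its disk component would have Maslov index at most $0$. That disk is simple, is not contained in $C$, and must leave the collar in order to meet a bubble. So it is regular. But its moduli space has dimension at most $-1$, a contradiction. Thus $H$ exists.

The model disks $\{w=\mathrm{const}\}$ with boundary in $D_\pm$ belong to the family, and their boundaries fill the punctured disks $D_\pm$. Let $u_\pm$ be the model disks bounded by $\partial D_\pm$. Each meets each $C_i=\{z=p_i\}$ exactly once.

The disks of the family between $u_+$ and $u_-$ have boundary in the annulus $S\setminus\operatorname{int}(D_+\cup D_-)$, which misses $L=\partial C$. Their intersection number with $C_i$ is therefore constant, and equal to $1$. By positivity of intersections, each of them meets $C_i$ in exactly one point, transversely.

So $C$ meets the part of $H$ between $u_+$ and $u_-$ in a pure braid. In the two remaining parts of $H$ we have $\operatorname{Im}w=\mathrm{const}$, and there $C$ meets $H$ transversely in straight segments. ∎

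By Proposition 3.1(2), the constant framing of $L$ extends to a trivialization of the normal bundle of $C$. Restricting it to $C\cap H$ frames the braid. Read from level $\frac12$ to level $0$, this framed braid defines a mapping class
$$\psi\in\mathrm{Mod}(P).$$

## 5. Cutting along Levi-flat hypersurfaces

We will apply the following lemma twice.

**Lemma 5.1.** *Let $J$ be a tame almost complex structure on a compact symplectic $4$-manifold $(X,\omega)$ with $J$-convex boundary. Let $H$ be a compact, two-sided, properly embedded hypersurface transverse to $\partial X$. Suppose that the interior of $H$ is foliated by $J$-holomorphic curves, each of which reaches $\partial X$.*

*Cut $X$ along $H$ and round the corners as in the proof below, obtaining $X'$. Then $X'$ is a weak filling of a contact structure that is $C^\infty$-close to the complex tangencies of $\partial X'$. This contact structure may be taken equal to the complex tangencies on any given compact set where they are already contact.*

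*Proof.* Work on one side of $H$. Let $\rho$ and $\rho_2$ be defining functions for $\partial X$ and $H$ that are negative on this side. Put $\rho_1=(e^{k\rho}-1)/k$.

The form $\mathcal L_\rho$ is positive on $\ker\partial\rho$ along $\partial X$. The form $\mathcal L_{\rho_2}$ vanishes on $\ker\partial\rho_2$ along $H$. Hence there are constants $a,b>0$, independent of $k$, such that for large $k$ the following inequalities hold near the corner:
$$\mathcal L_{\rho_1}(v)\ge a|v|^2+ak|\partial\rho_1(v)|^2,$$
$$\mathcal L_{\rho_2}(v)\ge-b\left(|v|\,|\partial\rho_2(v)|+|\rho_2|\,|v|^2\right).$$

Round the quadrant $\{\rho_1\le0,\ \rho_2\le0\}$ convexly inside the square $[-\delta,0]^2$. Let $M$ be a convex defining function for the rounded region, with partial derivatives $M_1,M_2\ge0$. Arrange that $M_1>0$ on its boundary, except along the ray $\{\rho_2=0,\ \rho_1\le-\delta\}$. The rounded hypersurface is $\{M(\rho_1,\rho_2)=0\}$.

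The point $(-\delta,0)$ lies on the inner side of every tangent line to the rounded curve. On the rounded part this gives
$$M_2|\rho_2|\le M_1(\delta+\rho_1)\le\delta M_1.$$
If $v$ is a complex tangency, then also
$$M_2|\partial\rho_2(v)|=M_1|\partial\rho_1(v)|.$$

The Hessian of $M$ contributes non-negatively to the Levi form. Therefore
$$
\begin{aligned}
\mathcal L_{M(\rho_1,\rho_2)}(v)&\ge M_1\mathcal L_{\rho_1}(v)+M_2\mathcal L_{\rho_2}(v)\\
&\ge M_1\left(a|v|^2+ak|\partial\rho_1(v)|^2-b|v|\,|\partial\rho_1(v)|-b\delta|v|^2\right).
\end{aligned}
$$
Choose $k$ large and then $\delta$ small. The last expression is then positive whenever $M_1>0$ and $v\ne0$.

So the complex tangencies of $\partial X'$ form a positive confoliation. It is contact except on a compact subset of the copies of $H$, where it is tangent to the holomorphic leaves. No leaf is contained in that subset. Every point can therefore be joined to the contact region by a path tangent to the plane field.

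Such a confoliation is $C^\infty$-approximated by contact structures [ET98, §2.8]. A close approximation is still dominated by $\omega$. It can be cut off near a compact subset of the contact region, because the contact condition is open. ∎

## 6. Proof of Theorem 1.1

### 6.1. The implication $(2)\Rightarrow(1)$

Put $\chi_1=\phi_1\psi$ and $\chi_2=\psi^{-1}\phi_2$. The surface $\Sigma$ is obtained from $\Sigma_j$ by adding $1$-handles. By (F3), each $OB(\Sigma,\chi_j)$ is weakly fillable, and hence so is $OB(\Sigma,\chi_1\chi_2)=OB(\Sigma,\phi_1\phi_2)$.

We now prove the last assertion of the theorem. By (F2), it implies $(1)\Rightarrow(2)$.

### 6.2. Cutting along the wall

Apply Lemma 5.1 to the ball $H$ of Proposition 4.2. We obtain a weak filling $X'$ with boundary
$$(E_1\cup H)\sqcup(E_2\cup H).$$
Call its contact structure $\xi'$. We keep it equal to $\ker\alpha$ near $R_1\times\{\frac14\}$ and $R_2\times\{\frac34\}$.

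Each $C_i$ has been cut along one arc, so $C'=C\cap X'$ consists of $2n$ holomorphic disks.

These disks are transverse to $\partial X'$. This is clear away from the rounded corner. Near a corner point of $C$, the function $w$ of (3.1) is a coordinate on $C$. There $\rho_1$ depends only on $\operatorname{Re}w$, and $\rho_2$ vanishes on a line $\operatorname{Im}w=\mathrm{const}$, so their differentials are independent.

It follows that $L'=\partial C'$ is positively transverse to the complex tangencies, and therefore to $\xi'$.

Smoothly, $E_1\cup H$ is $OB(\hat\Sigma_1,\phi_1)$. Its part of $L'$ is obtained by replacing the vertical strands over $[\frac12,1]$ with the braid $\psi$. In $E_2\cup H$ the same braid occupies $[0,\frac12]$ and is read from level $0$ to level $\frac12$, so it appears as $\psi^{-1}$.

The framings induced by $C'$ are those used to define $\psi$. Hence surgery on $L'$ with these framings gives the smooth open books
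$$(\Sigma_1,\phi_1\psi)\quad\text{and}\quad(\Sigma_2,\psi^{-1}\phi_2). \tag{6.1}$$

### 6.3. Removing the disks

Consider the $2n$ points of $L'$ at the levels $\theta=\frac14$ and $\theta=\frac34$. Near such a point on $C_i$, change the coordinates (3.1) to
$$z'=z-p_i,\qquad w'=w+\tfrac12\bar p_iz'+\tfrac14|p_i|^2.$$
Write $\theta'=\operatorname{Im}w'$ and $\vartheta=\arg z'$. Then
$$\operatorname{Re}w'=t-\tfrac14|z'|^2,\qquad \alpha=d\theta'+\tfrac12|z'|^2\,d\vartheta.$$
Let $U\subset X'$ be a small union of such coordinate neighborhoods, disjoint from $H$.

Extend $z'$ to the fiber coordinate of a tubular neighborhood of $C'$, with the slices $\{z'=\mathrm{const}\}$ properly embedded. Slices close to $C'$ are symplectic disks with positively transverse boundary.

By Lemma 2.2, after shrinking $U$ there is a tame $J'$ on $X'$ that equals $J$ on $U$ and preserves both these slices and $\xi'$.

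For small $\epsilon$, apply Lemma 5.1 to the hypersurface $\{|z'|=\epsilon\}$ and discard the inner side. Use $\rho_2=\epsilon^2-|z'|^2$, and use $\rho=t-T$ on $U$. Call the resulting weak filling $W''$.

Its boundary is obtained by surgery on $L'$ with the framing induced by $C'$. So $\partial W''$ carries the smooth open books (6.1).

### 6.4. Identifying the contact structures

We find a ribbon that is a page of the first open book. The second is treated in the same way.

Start with $R_1\times\{\frac14\}$, which is a ribbon for $\alpha$. Near each $p_i$, move it slightly in the $\theta$-direction so that it lies in a level set of $\theta'$. This adds an exact form supported in the interior to $\sigma$, so the surface remains a ribbon.

In $U$, the rounding of Section 6.3 is invariant under translation of $\theta'$ and rotation of $z'$. Where $M_1>0$, its complex tangencies are the kernel of
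$$d\theta'+G\,d\vartheta,\qquad G=\tfrac12|z'|^2-\frac{2M_2}{e^{k\rho}M_1}|z'|^2.$$
This form equals $\alpha$ outside the rounded region. Inside it, the form is contact, so $G$ is strictly monotone along the profile of the rounding. Moreover, $G\to-\infty$ as we approach the Levi-flat part, where $M_1=0$.

Now delete from our surface the small disks around the $p_i$ that do not lie in $\partial W''$. Continue the surface through the rounded region within its level set of $\theta'$, and stop once $G<0$.

On the added annuli the contact form restricts to $G\,d\vartheta$, whose differential does not vanish. The new boundary circles are oriented by $-\partial_\vartheta$, so the form is positive on them. The resulting surface is therefore a ribbon, and it is isotopic to a page of $(\Sigma_1,\phi_1\psi)$.

This ribbon is a compact subset of the contact region, so the perturbation in Lemma 5.1 can be taken to leave it untouched. By (F2), $\partial W''$ is tight. Lemma 2.1 now gives
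$$\partial W''\cong OB(\Sigma_1,\phi_1\psi)\sqcup OB(\Sigma_2,\psi^{-1}\phi_2)$$
as contact manifolds.

Finally, Proposition 3.1(3) identifies $W$ with the complement of a neighborhood of $C$ in $X$. The manifold $W''$ is this complement cut along its intersection with $H$. That intersection is the exterior of a braid, hence is diffeomorphic to $P\times[0,1]$. Its two copies in $\partial W''$ are neighborhoods of the copies of $P$ in the pages. This proves Theorem 1.1. ∎

## 7. Applications

### 7.1. Thresholds

Let $S$ have at least two boundary components. A curve parallel to $z$ is homologically non-trivial, so adding $\tau_z$ to the monodromy is a Legendrian surgery and preserves weak fillability. For $k\ll0$, the class $\phi\tau_z^k$ is not right-veering, so its open book is overtwisted [HKM07].

Thus $m(\phi)$ is well defined, and $OB(S,\phi\tau_z^k)$ is weakly fillable exactly when $k\ge m(\phi)$.

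*Proof of Corollary 1.2.* Here $P$ is an annulus and $\mathrm{Mod}(P)$ is generated by $\tau_z$. Apply Theorem 1.1 to the pair $(\phi_1,\phi_2\tau_z^k)$. It shows that $\phi_1\phi_2\tau_z^k$ is weakly fillable if and only if some integer $l$ satisfies
$$l\ge m(\phi_1)\quad\text{and}\quad k-l\ge m(\phi_2).$$
This is equivalent to $k\ge m(\phi_1)+m(\phi_2)$. ∎

*Proof of Corollary 1.3.* We have $m(\phi_1)\ge1$. The class $\phi_2\tau_z^{-1}$ has negative fractional Dehn twist coefficient at $z$, so it is not right-veering and its open book is overtwisted [HKM07]. Hence $m(\phi_2)=0$.

By Corollary 1.2, the sum has threshold at least $1$, so it is not weakly fillable. The same corollary shows that the $N$-fold sum has threshold at least $N$.

Work with $\mathbb Z/2$ coefficients. Strongly fillable manifolds have non-zero contact class [Gh06]. The manifold $OB(\Sigma,\phi_j)$ is the connected sum of $OB(\Sigma_j,\phi_j)$ with copies of $S^1\times S^2$, so its class is also non-zero. By Baldwin's theorem [Ba08], non-vanishing is preserved under composition of monodromies. So all these sums have non-zero contact class. ∎

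### 7.2. Planar summands

*Proof of Corollary 1.4.* By [We10, NW11], a planar open book is weakly fillable exactly when its monodromy is a product of right-handed twists along homologically non-trivial curves.

If the sum is weakly fillable, take $\psi$ from Theorem 1.1. Put $\chi=\phi_1\psi$, and apply this criterion to $\psi^{-1}\phi_2$. The converse follows from (F3).

For the last assertion, a product of right-handed twists defines a weakly fillable open book, since it bounds a Lefschetz fibration. Apply the criterion to both $\phi_1\psi$ and $\psi^{-1}\phi_2$. ∎
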